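\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\head}[1]{\paragraph{\textmd{\emph{#1}}}}
\newcommand{\step}[1]{\subparagraph{\textmd{\emph{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Breathers for cubic wave equations without the spectral gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
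\maketitle

\begin{abstract}
We study breathers, namely real time-periodic and spatially localized solutions, of $u_{tt}-u_{xx}+V(x)u=G(x)u^3$ on the line. The known constructions for equations of this type place every odd harmonic in a spectral gap of the linear part, so that no energy can be radiated.

We prove that this gap condition is not necessary. For every $k$ we construct periodic coefficients of class $C^k$ and an exponentially localized breather whose harmonics, with finitely many exceptions, are embedded in the spectral bands. No coefficients of this regularity satisfy the gap condition. We also construct breathers for compactly supported $C^k$ perturbations of the cubic Klein--Gordon equation, with all harmonics but the first embedded in the continuous spectrum.

The radiation is cancelled exactly, in all harmonics at once. The proof combines resonant oscillations of $V$ with an analysis of the poles of the solution in complex time.

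\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L71, 35B10, 35B34, 34L05.
\end{abstract}

\section{Introduction}

Let $V$ and $G$ be bounded real functions on the line. A \emph{breather} for the equation
\begin{equation}\label{eq}
u_{tt}-u_{xx}+V(x)u=G(x)u^3
\end{equation}
is a real solution which is periodic and nonconstant in $t$, and tends to $0$ as $|x|\to\infty$.

Starting from a frequency $\omega$, the cubic term generates all odd harmonics $n\omega$. When $n^2\omega^2$ lies in the continuous spectrum of $L:=-d^2/dx^2+V$, the $n$-th harmonic can carry energy to infinity, and localization imposes one additional equation. Earlier work falls into two groups, according to whether these equations are present.

\head{Media with embedded harmonics}
With constant coefficients all high harmonics are embedded. The sine-Gordon equation has breathers nevertheless, but they do not persist under general perturbations of the nonlinearity \cite{BMW,Denzler}. For small amplitudes the obstruction is exponentially small \cite{SK,GGSZ}. In the presence of a localized potential, time-periodic solutions are generically destroyed by radiation \cite{Sigal,SW}. For (\ref{eq}) with general periodic coefficients, the available results give pulses with small tails, which need not decay \cite{LBCCS,DPS}.

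\head{Media satisfying the gap condition}
The additional equations disappear if
\begin{equation}\label{gap}
n^2\omega^2\ \text{lies outside the spectrum for every odd } n.
\end{equation}
This can be arranged by placing a rough periodic density in front of $u_{tt}$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item C.~Blank, M.~Chirilus-Bruckner, V.~Lescarret and G.~Schneider \cite{BCLS} found the first breathers in a periodic medium, with a step function as density. The design of densities with the required gaps was then studied in \cite{CW}.
\item A.~Hirsch and W.~Reichel \cite{HR} used variational methods for delta combs, step functions, and certain densities in $H^r$ with $r<3/2$, under growth restrictions on the nonlinearity.
\item J.~Henninger, S.~Ohrem and W.~Reichel \cite{HOR} treated all powers, as well as local perturbations of periodic media.
\end{enumerate}
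All these results rest on (\ref{gap}), as discussed in the introduction of \cite{HOR}.

\head{Breathers without the gap condition}
Must a breather of the cubic equation satisfy (\ref{gap})? To our knowledge this has remained open. The question is tied to regularity, because (\ref{gap}) fails for every periodic $V\in C^4$ (Proposition~\ref{prop:gap}). We answer it in the negative, in two settings and for every $k$.
\begin{itemize}
\item For every large enough period there are periodic coefficients of class $C^k$ for which (\ref{eq}) has an exponentially localized breather (Theorem~\ref{thm:per}).
\item The same holds with $C^k$ coefficients which are constant outside a bounded interval (Theorem~\ref{thm:loc}).
\end{itemize}
In both cases infinitely many nonzero harmonics are embedded in the continuous spectrum, and none of them radiates.

\head{Overview of the technique}
We treat $x$ as the evolution variable and start from a solution which decays on a half-line, as in \cite{Weinstein}. A small oscillation of $V$ with wave number $2n$ acts resonantly on the $n$-th harmonic. This mechanism is familiar from \cite{NW} and from the counterexamples of \cite{DGCS}, and its linearization is a moment problem, as in bilinear control \cite{Beauchard}.

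A regular $V$ can change the phase of a high harmonic only very little. The main task is therefore to produce a wave whose phases are already correct to high order. We do so by letting a weak singularity of $V$ interact with a pole of the solution in complex time. Logarithmic expansions at such poles go back to \cite{KL}, and our propagation argument is an elementary instance of the calculus of singularities of \cite{RR,Bony}. We prove what we need of both.

\head{Open questions}
Our potentials have arbitrary but finite smoothness, and the method does not reach $C^\infty$. We also do not know whether one can take $G\equiv1$.

\head{Structure of the paper}
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} contains the statements. Section~\ref{sec:heur} explains the construction informally. Its ingredients are proved in Section~\ref{sec:aux} and assembled in Section~\ref{sec:con}.

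\section{Notation and previous results}\label{sec:not}

\head{Symmetric functions}
A function of $t$ is \emph{symmetric} if it is even and $\pi$-antiperiodic. We write
$$f=\sum_{n\text{ odd}}f_ne^{int},\qquad f_{-n}=f_n,\qquad \|f\|_s:=\sum_{n\text{ odd}}|f_n|e^{s|n|}.$$
Unless otherwise stated, $n$ is a positive odd integer. For symmetric solutions, (\ref{eq}) reads
\begin{equation}\label{modes}
u_n''+(n^2-V)u_n=-G\,(u^3)_n .
\end{equation}
Each $\|\cdot\|_s$ is an algebra norm, and the linear propagators are bounded uniformly in $n$ on bounded intervals. Hence the Cauchy problem in $x$ is locally well posed in these norms, with analytic dependence on the data and on $(V,G)\in L^1_{\rm loc}$.

\head{D'Alembert's formula}
The solution of $v_{yy}-v_{\theta\theta}=F$ with zero data at $y=0$ is half the integral of $F$ over the backward characteristic triangle. Thus
\begin{equation}\label{dal}
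|v(\theta,y)|\le\int_0^y(y-y')\sup|F(\cdot,y')|\,dy',
\end{equation}
with the supremum taken over that triangle. For holomorphic functions the same formula holds along complex segments, and the associated Picard iteration preserves holomorphy.

\head{Sequences}
Given the integer $k$, we set $K:=k+2$. Let $0=l_0\le l_1\le\dots\le l_K$ be integers, to be fixed in Proposition~\ref{prop:emit}. We denote by $\cS$ the space of complex sequences
\begin{equation}\label{seq}
Z_n=\sum_{j=0}^K\sum_{l=0}^{l_j}c_{jl}\,n^{-j}\log^ln+n^{-K}r_n,\qquad (r_n)\in\ell^2,
\end{equation}
with the Hilbert norm $(\sum|c_{jl}|^2+\sum|r_n|^2)^{1/2}$. The sequences without logarithms form a Banach algebra $\cS_0$, which acts continuously on $\cS$ by multiplication.

A subset of $\cS$ is \emph{tame} if the numbers $c_{jl}$ and $n^{3/4}r_n$ are bounded on it. Tame sets are relatively compact, so on them termwise convergence implies norm convergence. On bounded sets, termwise convergence implies weak convergence.

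\head{Amplitudes}
The \emph{amplitude} at frequency $n$ of a function $U(y)$ is
$$\alpha:=e^{iny}\bigl(-U'/n+iU\bigr).$$
For real $U$ we have $U=\Im(\alpha e^{-iny})$, and $U''+n^2U=qU$ is equivalent to
\begin{equation}\label{amp}
\alpha'=\frac{iq}{2n}\bigl(\alpha-\bar\alpha e^{2iny}\bigr).
\end{equation}
If $q$ is real and compactly supported, crossing its support changes $\alpha$ into $T_n(q)\alpha=a_n\alpha+b_n\bar\alpha$. Here $T_n(q)\in SL_2(\R)$, and we identify $T(q)$ with the pair of sequences $(a_n),(b_n)$.

\head{Previous results}
For comparison we recall the periodic case of the main theorem of \cite{HOR}. It is not used below.

\begin{thmbibl}[see \cite{HOR}]
Let $s$ and $G$ be bounded periodic functions with a common period, and let $p>1$. Assume that
\begin{itemize}
\item $s$ has locally bounded variation, $\inf s>0$, and $G>0$ almost everywhere,
\item for some $\omega>0$, the numbers $|\sqrt\lambda-n\omega|$ are bounded away from $0$ for $n$ odd and $\lambda$ in the spectrum of $-s^{-1}d^2/dx^2$.
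\end{itemize}
Then $s(x)u_{tt}-u_{xx}=G(x)|u|^{p-1}u$ has breathers of period $2\pi/\omega$.
\end{thmbibl}

\section{Main results}\label{sec:main}

We begin with the obstruction, a consequence of the classical high energy asymptotics for Hill's equation.

\begin{prop}[Failure of the gap condition]\label{prop:gap}
Let $V\in C^4(\R)$ be $P$-periodic, and let $\omega>0$. Then $n^2\omega^2$ is an interior point of the spectrum of $L$ for infinitely many odd $n$. If $\omega P\in\pi/2+\pi\Z$, this is true for all large odd $n$.
\end{prop}

Our main result says that breathers exist in spite of this.

\begin{thm}[Periodic media]\label{thm:per}
For every integer $k\ge4$ there is $P_0$ such that, for every $P\ge P_0$, there exist
\begin{itemize}
\item $P$-periodic functions $V\in C^k(\R)$ and $G\in C^\infty(\R)$, with $0\le G\le1$,
\item a real symmetric classical solution $u$ of (\ref{eq}), real analytic in $t$,
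\item positive constants $C$ and $c$,
\end{itemize}
such that no odd harmonic $u_n$ vanishes identically, and
\begin{equation}\label{decay}
|u|+|u_t|+|u_x|\le Ce^{-c|x|}\qquad\forall(t,x)\in\R^2.
\end{equation}
\end{thm}

Here $\omega=1$. If $P\in\pi/2+\pi\Z$, then by Proposition~\ref{prop:gap} all but finitely many harmonics of $u$ lie inside the spectral bands.

\begin{thm}[Localized inhomogeneities]\label{thm:loc}
For every integer $k\ge4$ there exist $m\in(1,2)$, $V\in C^k(\R)$ and $G\in C^\infty(\R)$, with $0\le G\le1$ and $(V,G)=(m,1)$ outside a bounded interval, such that (\ref{eq}) has a solution $u$ as in Theorem~\ref{thm:per}.
\end{thm}

In this case the continuous spectrum is $[m,+\infty)$, and it contains $n^2$ for every $n\ge3$.

\begin{rmk}
The coefficients are specially designed, as one expects from \cite{Sigal,SW}. The medium consists of nonlinear layers, where $(V,G)=(m,1)$, joined to linear layers, where $G=0$ and $V$ oscillates around $0$. The propagation speed equals $1$ everywhere.
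\end{rmk}

\section{Heuristics}\label{sec:heur}

Nothing in this section is used in the proofs.

Take a small solution of the constant coefficient equation which decays as $x\to+\infty$, and follow it to the left, past its maximum. Then switch off $G$ and $V$. Each harmonic becomes a free standing wave. If all these waves have a node at the same point, odd reflection gives a breather. So we need to prescribe one phase for each $n$.

A potential in $H^{K-1}$ moves the $n$-th phase by an expansion in powers of $1/n$, plus an adjustable term in $n^{-K}\ell^2$. Finitely many phases can be moved at will by long, weak, resonant oscillations. It is therefore enough to start from phases which are correct up to $n^{-K}\ell^2$. The natural radiation of the solution is exponentially small, and we know nothing about its phases. We cover it with a stronger wave that we can compute.

The size of $u_n(x)$ is about $e^{-nY(x)}$, where $Y(x)$ is the distance from the real axis to the poles of $u(\cdot,x)$. Choose $x_0$ to the left of the maximum, so that $\eta:=-Y'(x_0)>0$, and set $y=x_0-x$. Adding $y_+^\beta$ to $V$ emits a wave with amplitude proportional to
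$$\frac{e^{-nY(x_0)}}n\int_0^\infty y^\beta e^{-n(\eta-i)y}\,dy
=\frac{\Gamma(\beta+1)}{(\eta-i)^{\beta+1}}\,\frac{e^{-nY(x_0)}}{n^{\beta+2}} .$$
Since $Y$ increases to the left, this wave dominates at high frequencies. Its phase depends on $\beta$, so a real combination of powers and logarithms can cancel any finite number of terms in the expansion of the phases. We call such a perturbation of $V$ an \emph{emitter}.

\section{Proofs of the auxiliary results}\label{sec:aux}

\subsection{Linear equations}

\subsubsection{Proof of Proposition~\ref{prop:gap}}
For large $\lambda$ set $p:=\lambda-V/(2\lambda)+(V''-V^2)/(8\lambda^3)$. The functions $p^{-1/2}\exp(\pm i\int p)$ solve an equation $\psi''+(\lambda^2-V+O(\lambda^{-4}))\psi=0$. In the corresponding basis, the monodromy matrix of $L-\lambda^2$ belongs to $SU(1,1)$ and has first row $(a,b)=(e^{i\Theta},0)+O(\lambda^{-5})$, where
$$\Theta=\lambda P-\frac1{2\lambda}\int_0^PV-\frac1{8\lambda^3}\int_0^PV^2 .$$
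If $\lambda^2$ is not interior to the spectrum, then $|\Re a|\ge1$. Hence $|\Im a|\le|b|$, and $\sin\Theta=O(\lambda^{-5})$. This proves the second claim.

If $\sin\Theta=O(\lambda^{-5})$ for $\lambda=n\omega$ and all large odd $n$, we obtain successively $\omega P\in\pi\Z$, $\int V=0$ and $\int V^2=0$. But for $V\equiv0$ the spectrum is $[0,+\infty)$. This proves the first claim.\qed

\subsubsection{Transfer matrices}

\begin{lemma}\label{lem:lin}
The following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Let $q\in H^{K-1}(\R)$ be supported in a fixed compact interval, with $\|q\|\le1$. Then $T(q)\in\cS_0^2$ and, up to errors $O(\|q\|^2)$ in $\cS_0$,
$$a_n=1+\frac i{2n}\int q,\qquad b_n=-\frac i{2n}\int qe^{2iny}\,dy .$$
\item Let $M_n\in SL_2(\R)$ be the identity for all $n>N$, and let $y_1\in\R$. Then there are $q\in C_c^\infty((y_1,+\infty))$ with $T(q)$ arbitrarily close to $(M_n)$ in $\cS_0^2$.
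\end{enumerate}
\end{lemma}

\head{Proof}
We use the standard expansion of Jost solutions (see \cite[Chapter~1]{Marchenko}). Let $e^{iny}g$ solve $U''+n^2U=qU$, with $g=1$ to the left of the support. For real $q$ we have $g=\bar a_n-b_ne^{-2iny}$ to its right. Define $g_0=1$ and $g_{j+1}'=qg_j-g_j''$, with $g_{j+1}=0$ on the left. For $p\ge0$ we have $g=\sum_{j\le p}(2in)^{-j}g_j+h$, where
\begin{equation}\label{jost}
h(y)=\int_{-\infty}^y\frac{1-e^{-2in(y-y')}}{2in}\bigl[(2in)^{-p}g_{p+1}'+qh\bigr](y')\,dy' .
\end{equation}
Gronwall's lemma gives
\begin{equation}\label{jost2}
|h|\le n^{-p-1}\|g_{p+1}'\|_{L^1}\exp\|q\|_{L^1}.
\end{equation}

\step{Statement (1)}
Take $p=K-1$, so that $g_K'\in L^2$. By (\ref{jost}), (\ref{jost2}) and Bessel's inequality, the two coefficients of $g$ on the right are bounded in $\cS_0$ when $q$ ranges over a bounded set of complex potentials. They are termwise holomorphic in $q$, hence holomorphic with values in $\cS_0$. Their linear terms are given by (\ref{jost}) with $p=0$, and Cauchy's estimates bound the rest.

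\step{Statement (2)}
For complex $\beta_n\in C_c^\infty((1,2))$ and large $\ell$ set
$$q_\ell(y):=\frac1\ell\sum_{n\le N}n\,\Re\bigl(\beta_n(y/\ell)e^{-2iny}\bigr).$$
Integrate the oscillating terms of (\ref{amp}) by parts. For each $n$, as $\ell\to\infty$, the matrix $T_n(q_\ell)$ tends to the transfer matrix of $\dot\alpha=-\frac i4\beta_n(s)\bar\alpha$, where $\beta_n=0$ for $n>N$.

The maps $\alpha\mapsto\beta\bar\alpha$ are the symmetric traceless matrices, and they generate the Lie algebra of $SL_2(\R)$. So $M_n$ is a finite product of their exponentials, and it is the limit when $\beta_n$ is a suitable sum of disjoint bumps.

Finally, $q_\ell$ and each of its derivatives are bounded in $L^1$ uniformly in $\ell$. By induction the same holds for every $g_j'$. By (\ref{jost2}) with $p=K$ the family $T(q_\ell)$ is tame, so it converges in norm.\qed

\subsection{The homogeneous medium}

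Let $\ep>0$ be small, set $m:=1+\ep^2$, and consider
\begin{equation}\label{hom}
u_{tt}-u_{xx}+mu=u^3 .
\end{equation}
Let $A(X):=\sqrt{2/3}/\cosh X$. Let $X_1$ be a large absolute constant, chosen in Section~\ref{sec:emit}, and
$$\Omega:=\{x\in\mathbb C:\ -X_1-4<\Re\ep x<2,\ |\Im\ep x|<1\}.$$
A \emph{background} is a symmetric solution of (\ref{hom}), holomorphic in $\{|\Im t|<1\}\times\Omega$ and real for real arguments, such that
\begin{equation}\label{bg}
|u-2\ep A(\ep x)\cos t|\le C_0\ep^2 .
\end{equation}
Backgrounds form a compact set for locally uniform convergence.

A \emph{defect} is a pair $(V,G)$ of continuous real functions, equal to $(m,1)$ outside a compact subinterval of $(-\infty,0)$. It is \emph{nonresonant} if the solution of $\psi''=(V-1)\psi$ which equals $e^{-\ep x}$ for $x>0$ is unbounded on $\R$. Repeating a defect at all translates by multiples of a large $P$ gives its $P$-periodization.

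\begin{lemma}[Decaying solutions]\label{lem:tail}
There is $C_0$ such that the following holds for all small $\ep$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item There is a background $u^0$ which extends to a solution of (\ref{hom}) satisfying (\ref{decay}) for $x\ge0$. No harmonic $u^0_n$ vanishes on an interval.
\item Consider a family of nonresonant defects, located in a fixed interval and compact for uniform convergence. For large $P$, equation (\ref{eq}) with the periodization of any of them has a real symmetric solution for $x\ge0$, analytic in $t$, which satisfies (\ref{decay}) and agrees near $x=0$ with a background $u^P$. This background depends continuously on the defect, and $u^P\to u^0$ as $P\to\infty$, uniformly on the family.
\end{enumerate}
\end{lemma}

\head{Proof}
Set $k_n:=\sqrt{n^2-m}$ and $a:=2\sqrt{2/3}$.

\step{Statement (1)}
Write $u=\ep U(t,X)$ with $X=\ep x$. On the half-strip $\Re X>-X_1-4$, $|\Im X|<1$, we solve
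\begin{align*}
U_1(X)&=ae^{-X}-\int_0^\infty\sinh r\,(U^3)_1(X+r)\,dr,\\
U_n(X)&=-\frac\ep{k_n}\int_0^\infty\sin\frac{k_nr}\ep\,(U^3)_n(X+r)\,dr\qquad(n\ge3),
\end{align*}
which implies (\ref{hom}). The function $2A\cos t$ satisfies the first equation exactly, and the others up to $O(\ep e^{-3\Re X})$. Therefore $\varphi:=e^{\Re X}\|U-2A\cos t\|_1$ obeys
$$\varphi(X)\le C\ep+C\int_0^\infty e^{-2\Re X-2r}\varphi(X+r)\,dr$$
as long as $\varphi\le1$. By Gronwall's lemma the Picard iteration converges, with $\varphi\le C\ep$. This defines $u^0$. We choose $C_0$ so that $u^0$ satisfies (\ref{bg}) with $C_0/2$.

For large $\Re x$ this solution is a series $\sum c_{pq}z_+^pz_-^q$ in $z_\pm=e^{-\ep x\pm it}$, with $c_{10}=c_{01}=\ep a$. Indeed the recursion for the coefficients is
$$\bigl[(p+q)^2\ep^2+(p-q)^2-m\bigr]c_{pq}=-(u^3)_{pq},$$
and the bracket is at least $8\ep^2$ for odd $p+q\ge3$. So the series converges for small $z_\pm$ by majorants, and it solves the same integral equations. Taking $q=0$, we find by induction that $(-1)^{(n-1)/2}c_{n0}>0$. Hence the analytic function $u_n^0$ is not identically zero.

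\step{Statement (2)}
In the basis $e^{-\ep x},e^{\ep x}$, the backward monodromy matrix of $\psi''=(V-1)\psi$ is $\operatorname{diag}(e^{\ep P},e^{-\ep P})B$, where $B$ depends only on the defect. Nonresonance means $B_{11}\neq0$. So there is an eigenvalue asymptotic to $B_{11}e^{\ep P}$, with eigenvector $(1,O(e^{-2\ep P}))$. The corresponding solution $\psi_P$ satisfies $|\psi_P|+|\psi_P'|\le Ce^{-3\ep x/4}$ for $x\ge0$, and tends to $e^{-\ep x}$ locally uniformly.

Let $S_n(\cdot,x')$ solve the linear part of (\ref{modes}) with data $(0,-1)$ at $x'$. Crossing one defect costs a factor bounded uniformly in $n$. For large $P$ and $x\le x'$ this gives
$$n|S_n|+|\partial_xS_n|\le Ce^{5\ep(x'-x)/4}.$$
Let $s:=1+1/\ep$. If $x_2$ is large, independently of $P$, the equations
$$u_n(x)=\ep a\psi_P(x)\mathbf 1_{\{n=1\}}-\int_x^\infty S_n(x,x')G(x')(u^3)_n(x')\,dx'$$
define a contraction in a ball for the norm $\sup_{x\ge x_2}e^{3\ep x/4}\|u\|_s$. They also contract, on this ball, the norm with weight $e^{\ep x/2}$. By dominated convergence, the Cauchy data of the solution at $x_2$ depend continuously on the defect and tend to those of $u^0$, in the norm $\|\cdot\|_s$.

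We continue these data as a solution of (\ref{hom}), first vertically from $x_2$ and then horizontally. On the vertical segment the linear kernels are $O(e^{n|x-x'|})$, and we use the norm $\|\cdot\|_{s-|\Im x|}$. On horizontal segments they are bounded, and we use $\|\cdot\|_1$. The solution $u^0$ is bounded in these norms, so the Picard iteration for the difference converges when the data are close. The iterates are holomorphic in $x$, and the limit is the required background.\qed

\medskip
Next we locate the singularities of a background in complex time. By evenness it suffices to consider $\Im t\le0$.

\begin{lemma}[Poles]\label{lem:pole}
There are an absolute constant $c_0>0$ and a complex neighborhood $\mathcal U$ of $[-X_1-2,0]$ such that, for small $\ep$, every background has the following properties for $\ep x\in\mathcal U$, with bounds independent of the background.
\begin{enumerate}
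\renewcommand{\labelenumi}{(\arabic{enumi})}
\item There is a holomorphic function $Y(x)=\log\bigl(\sqrt8/(\ep A(\ep x))\bigr)+O(\ep)$, real for real $x$ and continuous with respect to $u$, with the next two properties.
\item Let $\tau:=t-\pi/2+iY(x)$. Then $u$ extends to the sector $0<|\tau|<c_0$, $-\pi/4<\arg\tau<5\pi/4$, where it has an asymptotic expansion
$$u\sim-\frac{\sqrt{2(1+Y'(x)^2)}}\tau+\sum_{j\ge0}\sum_lu_{jl}(x)\tau^j\log^l\tau .$$
The coefficients are holomorphic, and $l$ is bounded in terms of $j$.
\item Suppose that $0\le-\Im t\le\Re Y+1$, and that the vertical segment from $t$ to the real axis stays at distance at least $c_0/2$ from $\pi/2-iY+\pi\Z$. Then $u$ extends to $(t,x)$, and $|u|\le Ce^{-\Im t-\Re Y}$ with $C$ absolute.
\end{enumerate}
\end{lemma}

\head{Proof}
We first compare $u$ with an explicit solution of $u_{tt}+u=u^3$, and then change variables near the pole.

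\step{Away from the poles}
Set
$$z:=\frac{\ep A(\ep x)e^{it}}{\sqrt8},\qquad u_*:=\frac{\sqrt8\,z}{1+z^2}+\ep A(\ep x)e^{-it}.$$
The first summand solves $u_{tt}+u=u^3$, and the second is $O(\ep^2/|z|)$. Suppose that $\Im t\le0$, $|z|\le10$, and $z$ stays at a fixed distance from $\pm i$. Then $u_*$ solves (\ref{hom}) up to $O(\ep^2|z|)$. For real $t$, the difference $u-u_*$ and its $t$-derivative are $O(\ep^2)$.

We apply d'Alembert's formula along $t=t_0-is$. Since $s\le\log(C/\ep)$, the variable $\ep x$ changes by $o(1)$ on each characteristic triangle, and $|z|$ is comparable to $\ep e^s$. The Picard iterates for $u-u_*$ are thus dominated by the solution of
$$\varphi''=(m+C\ep^2e^{2s})\varphi+C\ep^3e^s,\qquad\varphi(0)=\varphi'(0)=C\ep^2,$$
provided that $\varphi\le\ep e^s$. Gronwall's lemma for $e^{-s}(\varphi+\varphi')$ gives $\varphi\le C\ep^2e^s$. So $u$ extends along every such segment, and
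\begin{equation}\label{ustar}
u=u_*+O(\ep|z|).
\end{equation}

\step{Hodograph transformation}
Let $h:=-1/u$ and write $z=ie^{i\tau_0}$. By (\ref{ustar}), $h=2^{-1/2}\sin\tau_0+O(\ep)$. On the region
$$1/20<|h|<1/5,\qquad-\pi/3<\arg h<4\pi/3$$
we can therefore solve for $t=T(h,x)$. Define $p$, $r$, $e$ by
$$p=1/T_h,\qquad r=T_x,\qquad(1-r^2)p^2=\tfrac12-mh^2+e .$$
On this region $e$ and $r$ are $O(\ep)$, and $p$ is a holomorphic function of $(h,e,r)$. Equation (\ref{hom}) says that $h(h_{tt}-h_{xx})=2(h_t^2-h_x^2)+mh^2-1$, and becomes
$$he_h-4e=-2h(rp)_x,\qquad r_h=(1/p)_x .$$
Integrating from a point $h_1$ of the region to $h=\lambda h_1$, with $0<\lambda\le1$, we get
\begin{equation}\label{hodo}
e(h)=\lambda^4e(h_1)-2\ep\int_{h_1}^h\frac{h^4}{\zeta^4}\,\partial_X(rp)\,d\zeta,\qquad
r(h)=r(h_1)+\ep\int_{h_1}^h\partial_X\frac1p\,d\zeta .
\end{equation}
This is a Volterra system with bounded kernels and data $O(\ep)$. Expand in powers of $X-X_*$, for $X_*\in[-X_1-2,0]$. The Picard iterates are majorized by those of a Cauchy--Kovalevskaya problem whose right-hand side carries a factor $\ep$. For small $\ep$ they converge for all $\lambda\in(0,1]$, on a disc of fixed radius, and $(e,r)=O(\ep)$. The limit is holomorphic in $h_1$, and by uniqueness it depends only on $\lambda h_1$.

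Thus $T$ extends to the full sector, with
$$T(h,x)=T(0,x)+\arcsin(\sqrt2h)+O(\ep|h|).$$
We define $Y$ by $T(0,x)=\pi/2-iY(x)$, and invert $T$ on a slightly smaller sector. The symmetry $u(\pi-\bar t,\bar x)=-\overline{u(t,x)}$ shows that $Y$ is real for real $x$. This proves (1), and (3) follows from (\ref{ustar}).

\step{Expansion}
Suppose that $(e,r)$ has an expansion in the functions $h^j\log^lh$ with remainder $O(|h|^{J-1/2})$, as is true for $J=0$. By (\ref{hodo}), the same holds with $J+1$ on a slightly smaller domain in $X$. So $T$ has an expansion to all orders, and so does its inverse. Finally $e\to0$ and $r\to-iY'$ as $h\to0$, whence $p^{-2}\to2(1+Y'^2)$. This proves (2).\qed

\subsection{The emitter}\label{sec:emit}

\head{Coordinates and cutoffs}
By Lemma~\ref{lem:pole}, for real $x$ we have $Y'=\ep(\tanh\ep x+O(\ep))$ and $Y''>0$. Fix $\eta\in[\ep/2,3\ep/5]$ such that
$$\vartheta:=\pi/2-\arctan\eta$$
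is an irrational multiple of $\pi$. Every background has a unique point $x_0(u)$ in $(-1/\ep,-1/(2\ep))$ with $Y'(x_0)=-\eta$, and this point depends continuously on $u$. We set
$$Y_0:=Y(x_0),\qquad y:=x_0-x,\qquad\theta:=t-\pi/2+iY_0,\qquad\rho:=\theta+i\eta y .$$
By convexity, $Y-Y_0\ge\eta y$.

Let $y_1:=X_1/\ep$. Let $G_0(y)\in[0,1]$ be smooth, equal to $1$ for $y\le y_1-3$ and to $0$ for $y\ge y_1-2$. Let $V_0(y)\in[0,m]$ be smooth, equal to $m$ for $y\le y_1-2$ and to $0$ for $y\ge y_1-1$.

At $y=y_1-3$, both $u$ and $u_y$ are $O(e^{-X_1/3})$ for $|\Im t|\le Y_0+1$. We fix $X_1$ so large that, by (\ref{dal}), $u$ continues on this strip up to $y_1$ as a bounded solution with coefficients $(V_0,G_0)$. We keep the name $u$ for this continuation. Then we fix $\ep$, small enough for the lemmas above and for the sign condition (\ref{sign}) below. From now on constants may depend on $\ep$.

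Let $d(t)$ be the distance from $\Re t$ to $\pi/2+\pi\Z$, and define
\begin{align*}
\cD&:=\{0<y\le y_1,\ |\Im t|\le Y_0+\tfrac12(d(t)-y)_+\},\\
\cD_0&:=\{y>0,\ \Im\theta\ge-\tfrac12(|\Re\theta|-y)_+\}.
\end{align*}
Both sets contain the backward characteristic triangles of their points, and they agree near $\theta=y=0$. On $\cD_0$, $|\rho|$ is comparable to $|\theta|+y$. By Lemma~\ref{lem:pole}, $u$ is defined on $\cD$ and $|u|\le C/y$. So there is $C_1$, independent of $u$ and $G_0$, such that
$$|V_0-3G_0u^2|\le C_1y^{-2}\ \text{ on }\cD,\qquad 6(1+\eta^2)|\rho|^{-2}\le C_1y^{-2}\ \text{ on }\cD_0 .$$
We fix a number $\kappa$, necessarily irrational, with
\begin{equation}\label{kappa}
\kappa>2K+10,\qquad\kappa^2\ge4C_1,\qquad(\kappa+1)\vartheta\in2\pi\Z .
\end{equation}

Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. The emitter is $W(y):=0$ for $y\le0$, and
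$$W(y):=\delta\,\chi(y)\,y^\kappa\Bigl(1+\sum_{j=1}^K\sum_{l=0}^{l_j}w_{jl}\,y^j\log^ly\Bigr)\qquad\text{for }y>0 .$$
Let $\tilde u$ be the solution with coefficients $(V_0+W,G_0)$ which equals $u$ for $y\le0$. Let $\alpha_n$ be the amplitude at $y_1$ of $(-1)^{(n-1)/2}e^{nY_0}\tilde u_n$, regarded as a function of $y$.

\begin{prop}\label{prop:emit}
The integers $l_j$ can be chosen so that the following holds. Let $w$ range over a bounded set of complex vectors, let $\delta$ be a small complex number, and let $u$ be any background.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item The solution $\tilde u$ exists up to $y_1$. The sequences $(n^{\kappa+2}\alpha_n)$ form a tame subset of $\cS$. They depend holomorphically on $(\delta,w)$ and continuously on $(u,w)$.
\item Their coefficients in (\ref{seq}) have the form $\delta c_{jl}(\delta,w)$, with $c_{jl}$ holomorphic. The number $c_{00}$ is positive and independent of $(u,\delta,w)$.
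\item For each $u$, the map $w\mapsto(\Im c_{jl}(0,w))_{j\ge1}$ is an affine bijection on real vectors.
\end{enumerate}
\end{prop}

\head{Proof}
The difference $v:=\tilde u-u$ solves
\begin{equation}\label{veq}
v_{yy}-v_{\theta\theta}=\cN(v):=(V_0-3G_0u^2)v+W(u+v)-G_0(3uv^2+v^3).
\end{equation}
All estimates below are uniform in $(u,\delta,w)$.

\step{Existence}
Since $\int_0^y(y-y')y'^{\,\kappa-1}dy'=y^{\kappa+1}/(\kappa(\kappa+1))$, conditions (\ref{dal}) and (\ref{kappa}) make (\ref{veq}) a contraction for small $\delta$. We work with continuous functions on $\cD$, holomorphic in $t$ in the interior, such that
$$|v|\le C|\delta|y^{\kappa+1}.$$
The solution is symmetric and holomorphic in $(\delta,w)$. Each $\alpha_n$ is continuous in $(u,w)$ by continuous dependence in (\ref{modes}). So (1) follows once we prove tameness.

\step{Homogeneous terms}
Let $\Lambda:=\{p\kappa+q:\ p,q\ge1\text{ integers}\}$. This set is discrete and contains no integers. A function on $\cD_0$ has \emph{degree $a$} if it is a finite sum of terms $y^a\log^ly\,f_l(\theta/y)$ of the following kind. Each $f_l(\sigma)$ is continuous, and holomorphic near every point of its domain other than $\pm1$. Near $\pm1$ it is a holomorphic function plus a finite sum of holomorphic multiples of
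$$(\sigma\mp1)^b\log^p(\sigma\mp1),\qquad b\in\Lambda,$$
with branches continued from the upper half-plane. Expanding the holomorphic factors gives its \emph{singular terms}, each with an exponent $b$ and a number $p$ of logarithms. Degrees add under multiplication. The model operator is
$$\mathcal P:=\partial_y^2-\partial_\theta^2+6(1+\eta^2)\rho^{-2}.$$

\emph{Claim.} Let $F$ have degree $a-2$, with $a\in\Lambda$, and be $O(y^{\kappa-1})$ on bounded sets. Then $\mathcal Pv=F$ has a unique solution which is $O(y^{\kappa+1})$ on bounded sets, and this solution has degree $a$. A singular term of $v$ with exponent $b<a$ occurs only if $F$ has singular terms with exponents at most $b-1$, and it has no more logarithms than they do.

Existence and uniqueness follow from the same contraction. The dilates of $F$ span a finite dimensional space, on which the generator of dilations has the single eigenvalue $a-2$. The solution operator commutes with dilations up to the factor of homogeneity two. Hence $v=\sum_ly^a\log^ly\,f_l(\theta/y)$. Moreover $\mathcal P(y^af)=y^{a-2}\mathcal P_af$, with
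$$\mathcal P_af=(\sigma^2-1)f''-2(a-1)\sigma f'+\Bigl[a(a-1)+\frac{6(1+\eta^2)}{(\sigma+i\eta)^2}\Bigr]f .$$
Differentiating in $a$, we see that $\mathcal P_af_l$ equals a coefficient of $F$ plus terms of order at most one in $f_{l+1},f_{l+2}$. The only singular points in the domain are $\pm1$. They are regular singular, with exponents $0$ and $a$.

We apply the method of Frobenius, descending in $l$. Since $a\notin\Z$, a holomorphic source has a holomorphic particular solution. A singular source with exponent $b-1$ produces exponents at least $b$, and a new logarithm can appear only from the exponent $a$ on. The claim follows. The same argument shows that, if $F$ has no singular terms and contains at most $l$ powers of $\log y$, then the singular terms of $v$ have at most $l$ logarithms.

\step{Approximation at the corner}
We have $\tau=\rho+O(y^2)$. Lemma~\ref{lem:pole} and Taylor's formula give $u\sim\sum_{j\ge-1}u^{(j)}$, where $u^{(j)}$ is a combination of the functions $y^p\rho^{j-p}\log^l\rho$ with $p\ge0$, and
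$$u^{(-1)}=-\sqrt{2(1+\eta^2)}\,/\rho .$$
Near the corner, (\ref{veq}) reads
$$\mathcal Pv=Wu+\bigl(m+W+3(u^{(-1)})^2-3u^2\bigr)v-3uv^2-v^3 .$$
In a formal expansion, the part of degree $a-2$ of the right-hand side involves only the terms of $v$ of degree at most $a-1$, and it is $O(y^{\kappa-1})$ on bounded sets. So the claim determines a formal solution with degrees in $\Lambda$.

Let $v_N$ be the sum of its terms of degree less than a large number $N$. Its error in (\ref{veq}) consists of terms of degree at least $N-2$, and of terms containing a remainder of arbitrarily high order in the expansion of $u$. By scaling, the error is $O(y^{\kappa-1}(|\theta|+y)^{N-\kappa-2})$. Applying (\ref{dal}) on backward triangles near the corner, we get
\begin{equation}\label{approx}
|v-v_N|\le Cy^{\kappa+1}(|\theta|+y)^{N-\kappa-2}.
\end{equation}

From now on $\theta$ is real. For a small $y_*>0$ and $|\theta|\le\pi/2$ set
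$$v^\sharp:=\chi(y/y_*)\bigl[v+\chi(\theta/y)(v_N-v)\bigr],$$
and extend $v^\sharp$ antiperiodically. Let $R:=v-v^\sharp$ and $E:=v^\sharp_{yy}-v^\sharp_{\theta\theta}-\cN(v^\sharp)$. Then $R=O(y^{N-1})$, and
\begin{equation}\label{Req}
R_{yy}-R_{\theta\theta}=F:=\cN(v^\sharp+R)-\cN(v^\sharp)-E .
\end{equation}

\step{A class of expansions}
Let $H:=K+3$. Let $f(\theta,y)$ be $\pi$-periodic or $\pi$-antiperiodic in $\theta$, with Fourier coefficients $\hat f(n,y)$; in this step $n$ is any integer of the corresponding parity. For $0\le j\le H$ we write $f\in\cE_j^M$ if two conditions hold for $0<y\le y_1$.
\begin{itemize}
\item The derivatives of $f$ of order at most $\lfloor\kappa\rfloor$ are $O(y^M)$.
\item For $n\neq0$,
\begin{equation}\label{class}
\hat f(n,y)=\sum_\pm\sum_{1\le p<j}\sum_lc^\pm_{pl}(y)\,e^{\mp iny}\,\frac{\log^ln}{n^{\kappa+p}}+O\bigl(y^M|n|^{-\kappa-j+1/4}\bigr).
\end{equation}
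The sum is finite, and it is omitted for $n<0$. The derivatives of $c_{pl}^\pm$ of order at most $H-p$ are $O(y^M)$.
\end{itemize}

First, $\cE_j^M\cdot\cE_j^{M'}\subseteq\cE_j^{M+M'}$. Indeed, in the convolution $\sum_\nu\hat f(\nu)\hat g(n-\nu)$, the terms with $|\nu|$ and $|n-\nu|$ both larger than $|n|/3$ contribute $O(|n|^{1-2\lfloor\kappa\rfloor})$. This is negligible by (\ref{kappa}). For $|\nu|\le|n|/3$ we insert (\ref{class}) for $g$, expand in $\nu/n$, and extend the sums to all $\nu$. The errors are admissible because $\sum|\nu|^H|\hat f(\nu)|=O(y^M)$. The new coefficients, of index $p+h$, are multiples of $c_{pl}^\pm(y)\,\partial_\theta^hf(\pm y,y)$, and they have the required derivatives. The range $|n-\nu|\le|n|/3$ is symmetric.

Second, let $f\in\cE_j^M$ with $M>0$ and $j<H$. Then
$$\frac1n\int_0^y\sin\bigl(n(y-y')\bigr)\hat f(n,y')\,dy'$$
satisfies (\ref{class}) with $j+1$ in place of $j$. Indeed the nonoscillating terms give primitives of $c_{pl}^\pm$. The oscillating ones are integrated by parts $j-p$ times, and the boundary terms at $0$ vanish. Neither operation creates logarithms.

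\step{Propagation}
In this step the exponents $C$ do not depend on $N$. The functions $u$, $W$, $V_0$, $G_0$ belong to $\cE_H^{-C}$, with all coefficients equal to zero.

Take a function of degree $a$ and multiply it by $\chi(\theta/y)$. The Fourier transform of a cutoff of $(\sigma\mp1+i0)^b\log^p(\sigma\mp1+i0)$ decays rapidly at $-\infty$. At $+\infty$ it equals $e^{\mp i\nu}\nu^{-b-1}$ times a polynomial of degree $p$ in $\log\nu$, up to a rapidly decaying term. By scaling, the product belongs to $\cE_H^{a-C}$.

Where $2y\le|\theta|\le\pi/2$, the functions $v$ and $v_N$ are holomorphic in $\theta$ on discs of radius comparable to $y$. Cauchy's estimates, the equations and (\ref{approx}) bound all their derivatives by powers of $y$. They also bound the derivatives of $v-v_N$ that we need by $O(y^{N-C})$, where $2y\le|\theta|\le3y$. It follows that
$$v^\sharp\in\cE_H^{-C},\qquad E\in\cE_H^{N-C}.$$

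The function $F+E$ is a polynomial in $R$ without constant term, with coefficients in $\cE_H^{-C}$. Integration of (\ref{Req}) along characteristics gains one derivative. By induction, the derivatives of $R$ of order at most $\lfloor\kappa\rfloor+1$ are $O(y^{N-C})$, so that $R\in\cE_0^{N-C}$. Applying the two rules above alternately, we obtain $R,F\in\cE_H^{N-C}$. We fix $N$ so that all these weights are positive.

For positive odd $n$ we have $\hat v(n,y)=i(-1)^{(n-1)/2}e^{nY_0}v_n$. Near $y_1$ we have $v=R$, and $u$ is bounded for $|\Im t|\le Y_0+1$. Therefore
\begin{equation}\label{alpha}
\alpha_n=\frac in\,e^{iny}(\hat v_y-in\hat v)\Big|_{y=y_1}+O(e^{-n/2})=\frac in\int_0^{y_1}e^{iny}\hat F(n,y)\,dy+O(e^{-n/2}).
\end{equation}
We insert (\ref{class}) and integrate the oscillating terms by parts. There are no boundary terms, because the coefficients of $F$ vanish near $y_1$. This gives an expansion of $n^{\kappa+2}\alpha_n$ of the form (\ref{seq}), with $r_n=O(n^{-3/4})$, except that the logarithms remain to be counted.

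\step{Number of logarithms}
A singular term of $v_N$ with exponent $\kappa+1+j$ affects $n^{\kappa+2}\alpha_n$ only from the order $n^{-j}$ on. Indeed the cutoff in $y$ costs one power of $n$ in $E$, and (\ref{alpha}) restores it. So the number of logarithms at the order $n^{-j}$ is at most the largest number found in $v_N$ at exponents up to $\kappa+1+j$.

By the claim, this largest number is attained in the terms of degree at most $\kappa+1+j$. These involve only the $w_{pl}$ with $p\le j$. The parameter $w_{jl}$ enters them only through the source $y^{\kappa+j}\log^ly\;u^{(-1)}$, which produces at most $l$ logarithms. The other contributions have a number of logarithms bounded in terms of $j$ and $l_0,\dots,l_{j-1}$. We define $l_j\ge l_{j-1}$ recursively as such a bound. This completes the proof of (1).

\step{Leading coefficients}
The coefficients vanish for $\delta=0$, so they are divisible by $\delta$. The numbers $c_{jl}(0,w)$ are those of the linearization of (\ref{veq}), and they are affine in $w$. Consider the linearized equation with source $\chi\,y^\beta\log^ly\;u$, where $\beta=\kappa+j$. We show that the amplitude of its solution $v$ is
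\begin{equation}\label{lead}
\partial_\beta^l\bigl[\gamma(\beta)n^{-\beta-2}\bigr]+O(n^{-\beta-5/2}),\qquad
\gamma(\beta):=\frac{\sqrt{2(1+\eta^2)}\,(1+3\eta^2)\,\Gamma(\beta+1)}{(\eta-i)^{\beta+1}} .
\end{equation}

The previous steps apply to $v$. Its lowest term $v_*$ has degree $\beta+1$ and solves $\mathcal Pv_*=y^\beta\log^ly\;u^{(-1)}$. By the claim, all singular exponents are at least $\beta+1$, and this value occurs only in $v_*$.

In particular $\hat v=O(n^{-\beta-7/4})$ for $y\ge y_*$. Hence $n^{-1}e^{iny}(\hat v_y-in\hat v)$ changes by $O(n^{-\beta-5/2})$ between $y_*$ and $y_1$. For $y\le y_*$ the cutoff in $y$ is inactive, so $\hat F=O(n^{-\beta-7/4})$ there. Thus at $y_*$ only $v_*$ contributes to this quantity, up to the same error.

Let $\mu:=1-i\eta$. A direct computation shows that
$$\psi:=e^{-in(\theta-y)}\Bigl(1+\frac{3\mu}{in\rho}+\frac{3\mu^2}{(in\rho)^2}\Bigr)$$
satisfies $\mathcal P\psi=0$. Set
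$$J(y):=\int_\R\chi(\theta)\bigl(\psi\,\partial_yv_*-v_*\,\partial_y\psi\bigr)\,d\theta .$$
Then $J(0^+)=0$. There are two poles in each period, so the amplitude is $iJ(y_*)/(\pi n)+O(n^{-\beta-5/2})$. The terms due to the cutoff $\chi$ decay faster than any power of $n$. Up to these,
$$J'(y)=y^\beta\log^ly\int_\R\psi\,u^{(-1)}\,d\theta .$$
We close the contour in the lower half-plane. The residue of $\psi/\rho$ at $\rho=0$ is
$$\bigl(1-3\mu+\tfrac32\mu^2\bigr)e^{-n(\eta-i)y}=-\tfrac12(1+3\eta^2)\,e^{-n(\eta-i)y}.$$
Integrating in $y$ we obtain (\ref{lead}).

The same argument applies to the lowest term of the nonlinear equation, and gives $c_{00}=\gamma(\kappa)$. Since $\arg(\eta-i)=-\vartheta$, condition (\ref{kappa}) yields $\arg\gamma(\kappa+j)=j\vartheta$ modulo $2\pi$. For $j=0$ this proves (2).

Order the indices by increasing $j$ and then by decreasing $l$. By (\ref{lead}) the linear part of the map in (3) is triangular, with diagonal entries $(-1)^l\Im\gamma(\kappa+j)$. They are nonzero because $\vartheta/\pi$ is irrational.\qed

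\section{Construction of the breathers}\label{sec:con}

We now prove Theorems~\ref{thm:per} and~\ref{thm:loc}. We first solve an idealized problem, with the background $u^0$ and with prescribed transfer matrices. Then we realize these matrices approximately, periodize the medium, and remove the errors by a fixed point argument.

\step{Choice of $G_0$}
Take $u=u^0$ and $\delta=0$. The amplitude $\alpha_n$ is defined also for measurable cutoffs $G_0$. It is continuous in $L^1$, and real analytic along segments.

By Lemma~\ref{lem:tail} there is a point of $(y_1-3,y_1-2)$ where $u^0_n\neq0$. If $G_0$ jumps from $1$ to $0$ there, the subsequent evolution is linear, so $\alpha_n\ne0$. Hence the condition $\alpha_n\neq0$ defines an open dense subset of the admissible smooth cutoffs. By Baire's theorem we can fix $G_0$ so that $\alpha_n\neq0$ for every $n$.

At $y=y_1-2$, for every admissible $G_0$, we have
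\begin{equation}\label{sign}
u_1=\ep A(\ep x)+O(\ep^2)>0,\qquad\frac{du_1}{dx}=\ep^2A'(\ep x)+O(\ep^3)>0 .
\end{equation}
So the Cauchy data of $u_1$ are independent of those of $e^{-\ep x}$. Let $\psi$ solve $\psi''=(V_0+W-1)\psi$, with $\psi=e^{\ep y}$ for $y\le0$, and let $\tilde\alpha$ be its amplitude at $y_1$. Then $\alpha_1$ and $\tilde\alpha$ are independent over $\R$ for $\delta=0$, and hence for small real $\delta$.

\step{Choice of the emitter}
By Proposition~\ref{prop:emit} and the implicit function theorem, for $u=u^0$ there is a real analytic curve $w(\delta)$ on which $\Im c_{jl}=0$ for all $j,l$. Along this curve each $\alpha_n$ is analytic in $\delta$, and nonzero at $\delta=0$. Avoiding a countable set, we fix a small $\delta>0$ for which all $\alpha_n$ are nonzero. We set
$$w^0:=w(\delta),\qquad Z_n(u,w):=\delta^{-1}n^{\kappa+2}\alpha_n,\qquad Z^0:=Z(u^0,w^0).$$
Then $Z_n^0\neq0$, $Z_n^0\to c_{00}>0$, and $(n^K\Im Z_n^0)\in\ell^2$.

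\step{The idealized problem}
For $n\ge3$ let $M_n$ be multiplication by $|Z_n^0|/Z_n^0$. Choose $M_1\in SL_2(\R)$ so that $M_1Z_1^0>0$ and $M_1\tilde\alpha$ lies on neither coordinate axis. Then $M=(M_n)$ differs from the identity by sequences in $n^{-K}\ell^2$. The sequence $MZ^0$ is real, and bounded away from $0$ and $\infty$.

Take $\chi_0\in C_c^\infty((0,2\pi))$ whose translates by $\pi\Z$ add up to $1$. For real $\xi\in\ell^2$ set
$$q_\xi(y):=\chi_0(y)\sum_nn^{1-K}\xi_n\cos2ny .$$
Then $\|q_\xi\|_{H^{K-1}}\le C\|\xi\|$, $\int q_\xi=0$, and $\int q_\xi e^{2iny}dy=\frac\pi2n^{1-K}\xi_n$. For real $p=(w,\xi)$ near $p^0:=(w^0,0)$ define
$$\Psi_0(p):=\Im\bigl(T(q_\xi)MZ(u^0,w)\bigr).$$
This map takes values in the space $\cS_*$ of real sequences in $\cS$ with zero constant term. By Lemma~\ref{lem:lin}, $\Psi_0(p)=D(p-p^0)+O(\|p-p^0\|^2)$, where
$$D(\dot w,\dot\xi)=\Im\bigl(M\,\partial_wZ\,\dot w\bigr)-\frac\pi4\bigl(n^{-K}\dot\xi_n\,M_nZ^0_n\bigr)_n .$$
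The expansion coefficients of $D(\dot w,\dot\xi)$ depend only on $\dot w$. They do so bijectively, by Proposition~\ref{prop:emit} and the smallness of $\delta$. The second term is an isomorphism onto the remainders. So $D$ is an isomorphism onto $\cS_*$.

We fix a closed ball $\mathcal B$ around $p^0$, with radius $\varrho$ so small that on $\mathcal B$
\begin{equation}\label{ball}
\|D^{-1}\Psi_0(p)-(p-p^0)\|\le\varrho/3 .
\end{equation}
We also require that $\inf_n|Z_n(u^0,w)|$, and the distance from $T_1(q_\xi)M_1\tilde\alpha$ to the axes, be bounded below on $\mathcal B$.

\step{Definition of the medium}
Replacing $M_n$ by the identity for all large $n$ changes $M$ arbitrarily little in $\cS_0^2$. By Lemma~\ref{lem:lin} we can therefore find $y_2\in\pi\Z$ and $q\in C_c^\infty((y_1,y_2))$ with $T(q)$ as close to $M$ as we wish. We choose $q$ so that replacing $M$ by $T(q)$ changes $D^{-1}\Psi_0$ by at most $\varrho/3$ on $\mathcal B$, and preserves the condition on $\tilde\alpha$.

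Let $y_c:=y_2+2\pi$. For $y\le y_c$ set
$$V:=V_0+W+q+q_\xi(\,\cdot-y_2),\qquad G:=G_0,$$
and extend both functions evenly across $y_c$. The translation by $y_2$ does not change $T(q_\xi)$. Since $H^{K-1}\subset C^k$ and $\kappa>k$, we have $V\in C^k$.

Setting $y=\bar x-x$, with $\bar x\in I:=[-1/\ep,-1/(2\ep)]$, we obtain a defect for each $(\bar x,p)\in I\times\mathcal B$. These defects form a compact family, and weak convergence of the parameters implies uniform convergence.

They are nonresonant. Indeed, by evenness, the continuation of $\psi$ is bounded only if it is proportional to its mirror image, that is if $\psi(y_c)\psi'(y_c)=0$. Since $y_c\in\pi\Z$, this would put $T_1(q_\xi)T_1(q)\tilde\alpha$ on a coordinate axis.

\step{Fixed point}
Let $u^P=u^P[\bar x,p]$ be the background given by Lemma~\ref{lem:tail}, and set
$$\Psi(\bar x,p):=\Im\bigl(T(q_\xi)T(q)Z(u^P,w)\bigr).$$
This sequence belongs to $\cS_*$, because $c_{00}$ is real for every background. By tameness, $Z(u^P,w)\to Z(u^0,w)$ in $\cS$ as $P\to\infty$, uniformly on $I\times\mathcal B$. Together with (\ref{ball}), this shows that for $P\ge P_0$ the map
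$$(\bar x,p)\longmapsto\bigl(x_0(u^P),\ p-D^{-1}\Psi(\bar x,p)\bigr)$$
sends $I\times\mathcal B$ into itself.

Each term of $\Psi$ is weakly continuous, and $\Psi$ is bounded in $\cS$. So the map is continuous for the weak topology, in which the convex set $I\times\mathcal B$ is compact and metrizable. The Schauder--Tychonoff theorem gives a point with
$$\bar x=x_0(u^P),\qquad\Psi(\bar x,p)=0 .$$

\step{Conclusion}
Take the $P$-periodization of this defect, and start from the solution on $x\ge0$ given by Lemma~\ref{lem:tail}. It continues to the left as $u^P$ until $x_0$. Since $\bar x=x_0$, the emitter is at the position required by Proposition~\ref{prop:emit}, and the solution continues as $\tilde u$ until $y=y_1$.

From there to $y_c$ the equation is linear, with transfer matrices bounded uniformly in $n$. So the solution exists and remains analytic in $t$. Since $y_c\in\pi\Z$, the value of its $n$-th harmonic at $y_c$ is a multiple of the $n$-th term of $\Psi$. Hence the solution vanishes at $y_c$ for all $t$.

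The coefficients are even across $y_c$, and the equation is odd in $u$. Odd reflection therefore gives a classical solution on $\R^2$ which satisfies (\ref{decay}). No harmonic vanishes identically, because $Z_n(u^P,w)\neq0$ for all $n$ when $P_0$ is large. This proves Theorem~\ref{thm:per}.

For Theorem~\ref{thm:loc} we use a single defect, and repeat the last two steps with $u^0$ in place of $u^P$.\qed

\end{document}
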